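# A short proof of the Devadoss–Forcey realization of the graph multiplihedron

Claude

*Autonomous unpublished manuscript*

**Abstract.** Devadoss and Forcey attached an integer point to each maximal marked tubing of a graph. They proved that the face poset of the convex hull of these points is the poset of marked tubings. We give a short, self-contained proof, with their coordinates and for all graphs, connected or not. A single chain of two inequalities finds the face on which any given linear functional is maximal.

## 1. The theorem

Let $G$ be a graph with node set $V$, where $|V|=n\ge1$. We use the definitions of Devadoss and Forcey [DF].

A *tube* is either $V$ or a nonempty subset of $V$ that induces a connected subgraph. Two tubes are *separated* if they are disjoint and no edge joins them. A *tubing* is a set $T$ of tubes, including $V$, such that any two are nested or separated and those other than $V$ do not cover $V$. The last condition is automatic for connected $G$. For disconnected $G$ it is the rule of [DF] that a tubing may not contain all the components.

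A tubing is a rooted tree under inclusion, so we can speak of parents and children. Write $T(v)$ for the smallest tube of $T$ containing the node $v$.

A *marked tubing* is a tubing in which each tube is marked *thin*, *broken* or *thick*, subject to the rule

$$\text{if } s\subsetneq t,\text{ then } s \text{ is thin or } t \text{ is thick.}\tag{M}$$

Write $U\preceq T$ if $U$ is obtained from $T$ by zero or more of the following moves, each of which must produce a marked tubing.

1. Make a broken tube thin or thick.
2. Add a thin tube inside a thin or broken tube.
3. Add a thick tube inside a thick tube.
4. Make a broken tube thick and, at the same time, add some broken tubes as its children.

Each move raises the number of unbroken tubes by one, so $\preceq$ is a partial order.

Let $M_G$ be the set of *maximal* marked tubings: those with $n$ tubes, none of them broken. Put $z(t)=3^{|t|-1}$. For $U\in M_G$ define vectors $f_U$ and $c(U)$ in $\mathbb R^V$ by

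$$f_U(v)=z(U(v))-\sum_{s\text{ child of }U(v)}z(s),\qquad 
c(U)_v=\begin{cases}f_U(v)&\text{if }U(v)\text{ is thin,}\\ 3f_U(v)&\text{if }U(v)\text{ is thick.}\end{cases}$$

**Theorem** (Devadoss–Forcey). *The polytope $P=\operatorname{conv}\{c(U):U\in M_G\}$ has dimension $n$. The map*

$$T\longmapsto F(T)=\operatorname{conv}\{c(U):U\in M_G,\ U\preceq T\}$$

*is an isomorphism from the poset of marked tubings of $G$ to the poset of nonempty faces of $P$. The codimension of $F(T)$ is the number of unbroken tubes of $T$.*

This statement comprises Theorem 17, Theorem 6 and Corollary 7 of [DF], in the arXiv numbering.

## 2. Previous proofs and what is new

Forcey [F] realized the classical multiplihedron, which is the case of a path. The proof for all graphs in [DF] is an induction on the number of nodes. It decomposes the facets as products using reconnected complements, and strengthens the statement to weighted graphs so that the induction closes. It also invokes the realization of graph associahedra [CD, D], and excludes further facets by examining faces of codimension two.

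The simplest proof of polytopality known to me is due to Ardila and Doker [AD, §4]. They work with arbitrary building sets and compute the faces of the Minkowski sum of simplices $\sum_t\Delta_t+\sum_t\Delta_{t\cup\{n+1\}}$. This gives the same face poset with different coordinates. In general, no positive reweighting of the summands gives $P$ (see Remark 4). One can reach $P$ by combining their result with their theory of $q$-liftings of generalized permutahedra [AD, §§2–3] and with the realization in [D].

Chapoton and Pilaud [CP] place multiplihedra in a general theory of shuffles of deformed permutahedra. The recent work of Forcey, Glew and Tapo [FGT] takes the Theorem, with the coordinates above, as an input.

**What is new is the proof.** It rests on two observations.

* Replacing each coefficient $a_v$ of a linear functional by $\max(a_v,3a_v)$ removes the markings from the optimization problem and preserves the order of the coefficients. This gives the two inequalities (3) below.
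* The order generated by the four moves is described by two simple conditions (Lemma 2). These are exactly the equality conditions of the two inequalities.

The proof needs no induction on graphs, facet decompositions, auxiliary weights, Minkowski sums or liftings. It does not assume that graph associahedra exist. From polytope theory it uses only two textbook facts [Z]:

* The nonempty faces of the convex hull of a finite set are the convex hulls of the subsets on which linear functionals are maximal.
* For a nonempty face $F$ of a polytope in $\mathbb R^n$, the functionals that are maximal exactly on $F$ span a space of dimension $n-\dim F$.

Two ingredients are known, and I reprove them in a few lines. Reading a marked tubing off a linear functional (Lemma 4) is the device of [AD], which follows Postnikov [P] and Feichtner–Sturmfels [FS] in the unmarked case. The estimate on powers of three (Lemma 5) underlies the realizations in [D] and [DP]. Devadoss credits the influence of Stasheff and Shnider for his construction.

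## 3. Marked tubings

The *core* of a tube $t\in T$ is the set $\{v:T(v)=t\}$, that is, $t$ minus its children. The *mark of a node* $v$ in $T$ is the mark of $T(v)$. The notation $T\subseteq U$ ignores marks.

**Lemma 1.** *Let $T$ be a tubing and $s$ any tube of $G$. Then $s\subseteq T(v)$ for some $v\in s$.*

*Proof.* Let $t$ be the smallest tube of $T$ containing $s$. We show that $s$ meets the core of $t$. If not, the children of $t$ cover $s$. Then $s\ne V$, so $s$ is connected. The children are separated, so $s$ lies in one of them, contrary to the choice of $t$. ∎

Taking $s\in T$ shows that cores are nonempty. They partition $V$, so $T$ has $n$ tubes exactly when every core is a single node.

**Lemma 2.** *We have $U\preceq T$ if and only if*

(a) *every node that is thin or thick in $T$ has the same mark in $U$, and*

(b) *$T\subseteq U$.*

*Proof.* A move never removes a tube, and it changes the marks of broken nodes only. So $U\preceq T$ implies (a) and (b).

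Conversely, assume (a) and (b). For $u\in U$, let $u^+$ be the smallest tube of $T$ containing $u$. A node $v$ with $U(v)=u$ has $T(v)=u^+$. Hence (a) gives:

$$\text{the mark of }u\text{ in }U\text{ equals that of }u^+\text{ in }T,\text{ unless }u^+\text{ is broken in }T.\tag{1}$$

In particular, the unbroken tubes of $T$ keep their marks in $U$. We pass from $T$ to $U$ in three stages.

First add the thin tubes of $U\setminus T$. By (1), each lies inside a thin or broken tube of $T$, whose proper subtubes are all thin. So move 2 applies.

Next take each tube $t$ that is broken in $T$ but not in $U$. Give it its mark from $U$, and at the same time add the broken tubes $u\in U$ with $u^+=t$. If there are none, this is move 1. Otherwise (M), applied in $U$, shows that $t$ becomes thick and that the new tubes become its children, so this is move 4. Rule (M) is preserved, because the tubes already above $t$ are thick and those already below it are thin.

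Now every tube present has its mark from $U$. No broken tube $u\in U\setminus T$ is still missing, since its $u^+$ is broken in $T$ by (1) and thick in $U$ by (M). So all missing tubes are thick, and we add them by move 3. ∎

**Lemma 3.** *For every marked tubing $T$ and node $v$, there is $U\in M_G$ with $U\preceq T$ and $U(v)=T(v)$. If $v$ is broken in $T$, we may choose whether it is thin or thick in $U$.*

*Proof.* Make all broken tubes thin, or make them all thick. Suppose the core of some tube $t$ has more than one node. Pick a node $w$ in this core, taking $w=v$ if possible. Add those components of $t\setminus\{w\}$ that are not yet present, with the mark of $t$.

Every old tube strictly inside $t$ lies in one of these components. So the result is a marked tubing, reached by moves 2 or 3. It has more tubes, and the core of $t$ is now $\{w\}$. Repeat until every core is a single node. ∎

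Say that a vector $a\in\mathbb R^V$ *fits* a marked tubing $T$ if $a_v=h(T(v))$ for all $v$, where $h:T\to\mathbb R$ is a function such that

* $h(s)<h(t)$ whenever $s\subsetneq t$, and
* $h$ is negative on thin tubes, zero on broken tubes and positive on thick tubes.

**Lemma 4.** *Every marked tubing is fitted by some vector, and every vector fits some marked tubing.*

*Proof.* Given $T$, let $h(t)$ be $-1/|t|$, $0$ or $|t|$ according as $t$ is thin, broken or thick. By (M), $h$ is strictly increasing.

Given $a$, build $T$ downward from $V$. In each tube $t$, delete the nodes at which $a$ attains the value $h(t):=\max_{v\in t}a_v$. Take the components of what remains as the children of $t$. This gives a tubing on which $h$ is strictly increasing, and $a_v=h(T(v))$ for all $v$. Mark each tube by the sign of $h$. Rule (M) holds because $h(s)<h(t)$ forces $h(s)<0$ or $h(t)>0$. ∎

## 4. Proof of the Theorem

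For $s\subseteq V$, write $f_U(s)=\sum_{v\in s}f_U(v)$, and let $\mathbf 1_s$ be the indicator vector of $s$.

**Lemma 5.** *Let $U\in M_G$. All entries of $f_U$ are positive. For every tube $s$ of $G$ we have $f_U(s)\ge z(s)$, with equality if and only if $s\in U$.*

*Proof.* The sizes of the children of $U(v)$ add up to $|U(v)|-1$. Since $3^p+3^q\le3^{p+q}$ for $p,q\ge1$, their $z$-values add up to at most $\frac13z(U(v))$. Hence

$$f_U(v)\ge\tfrac23\,z(U(v))>0.$$

If $s\in U$, the sum $f_U(s)$ telescopes to $z(s)$. If $s\notin U$, Lemma 1 gives $v\in s$ with $s\subsetneq U(v)$. Then $f_U(s)\ge f_U(v)\ge\frac23z(U(v))\ge2z(s)>z(s)$. ∎

**Proposition 6.** *Suppose that $a$ fits $T$. Then $U\in M_G$ maximizes $a\cdot c(U)$ if and only if $U\preceq T$.*

*Proof.* The function $\varphi(x)=\max(x,3x)$ is strictly increasing. Put $b_v=\varphi(a_v)$ and $g=\varphi\circ h$, so that $b_v=g(T(v))$. Telescoping along the chain from $T(v)$ to $V$ gives

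$$b=g(V)\mathbf 1_V-\sum_{t\in T\setminus\{V\}}\gamma_t\mathbf 1_t,\qquad\text{where }\gamma_t=g(\text{parent of }t)-g(t)>0.\tag{2}$$

For $U\in M_G$, the term $a_v\,c(U)_v$ is either $a_vf_U(v)$ or $3a_vf_U(v)$. So Lemma 5 and (2) give

$$a\cdot c(U)\ \le\ b\cdot f_U\ =\ g(V)z(V)-\sum_{t\in T\setminus\{V\}}\gamma_tf_U(t)\ \le\ g(V)z(V)-\sum_{t\in T\setminus\{V\}}\gamma_tz(t).\tag{3}$$

The right-hand side does not depend on $U$.

The first inequality is an equality exactly when all nodes with $a_v<0$ are thin in $U$ and all nodes with $a_v>0$ are thick in $U$. This is condition (a) of Lemma 2. By Lemma 5, the second inequality is an equality exactly when $T\subseteq U$. This is condition (b).

So $U$ attains the bound if and only if $U\preceq T$. Such a $U$ exists by Lemma 3. ∎

*Proof of the Theorem.* By Proposition 6, a vector that fits $T$ is maximal on $P$ exactly along $F(T)$. By Lemma 4, every $F(T)$ is therefore a nonempty face, and every nonempty face is some $F(T)$. Clearly $T\preceq T'$ implies $F(T)\subseteq F(T')$.

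Conversely, suppose that $F(T)\subseteq F(T')$. Apply Proposition 6 to a vector that fits $T'$. It shows that every $U\in M_G$ with $U\preceq T$ also satisfies $U\preceq T'$. We deduce $T\preceq T'$ by checking the two conditions of Lemma 2.

(a) Let $v$ be thin or thick in $T'$. Then $v$ has that same mark in every $U\in M_G$ with $U\preceq T$. By Lemma 3, $v$ is not broken in $T$. So its mark in $T$ equals its mark in any such $U$, which is its mark in $T'$.

(b) Let $s\in T'$. By Lemma 1, choose $v\in s$ with $s\subseteq T(v)$. By Lemma 3, choose $U\in M_G$ with $U\preceq T$ and $U(v)=T(v)$. Since $s\in T'\subseteq U$, we have $U(v)\subseteq s$. Hence $s=T(v)\in T$.

Thus $F$ is an isomorphism of posets.

Since $F$ is injective and every vector fits some marked tubing, the vectors that are maximal exactly on $F(T)$ are precisely those that fit $T$. They form a nonempty open subset of a linear space with one coordinate $h(t)$ for each unbroken tube $t\in T$. So $n-\dim F(T)$ is the number of unbroken tubes of $T$. Finally, the zero vector fits the tubing whose only tube is $V$, marked broken. Its face is $P$, so $\dim P=n$. ∎

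## 5. Remarks

The proof above does not depend on these remarks.

**1. Facets.** A marked tubing with exactly one unbroken tube is of one of two kinds. It may have a single thin tube $t$, in which case $-\mathbf 1_t$ fits it. Otherwise it consists of the thick tube $V$ with broken children $t_1,\dots,t_k$, where $k\ge0$, and the indicator vector of the core of $V$ fits it. So (3) yields the facet inequalities of [DF]:

$$\sum_{v\in t}x_v\ge3^{|t|-1},\qquad\sum_{v\notin t_1\cup\dots\cup t_k}x_v\le3^n-\sum_{j=1}^k3^{|t_j|}.$$

**2. Weights.** The induction in [DF] proves the Theorem more generally for $z(t)=3^{w(t)-1}$, where $w(t)$ is the sum of positive integer weights on the nodes of $t$. Our proof covers this version too. The formula for $z$ enters only in Lemma 5. The proof of that lemma still works, because the children of a tube $t$ have total weight at most $w(t)-1$, as does any proper subset of $t$.

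**3. A description by boxes.** Let $K=\operatorname{conv}\{f_U:U\in M_G\}$. Then

$$P=\{x\in\mathbb R^V:\ y\le x\le3y\text{ coordinatewise, for some }y\in K\}.$$

Indeed, the right-hand side is convex and contains every $c(U)$. Conversely, for such $x$ and $y$ and any $a$, the proof of Proposition 6 gives $a\cdot x\le b\cdot y\le\max_{p\in P}a\cdot p$, so $x\in P$. Thus the graph multiplihedron is the coordinatewise product of the graph associahedron $K$ with the cube $[1,3]^V$.

**4. Comparison with Minkowski sums.** The polytope $K$ is the facet of $P$ on which all tubes are thin. Suppose that $K=\sum_sy_s\Delta_s$, a sum over tubes with all $y_s\ge0$, where $\Delta_s$ is the coordinate simplex on $s$. Minimizing $\sum_{v\in t}x_v$ gives $\sum_{s\subseteq t}y_s=3^{|t|-1}$ for every tube $t$. For the 5-cycle this forces $y_s=1,1,4,12,-9$ for $|s|=1,2,3,4,5$ respectively, a contradiction. So the coordinates of [DF] cannot in general be obtained by putting positive weights on the summands of the Ardila–Doker polytope.
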